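\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The Unfair $0$--$1$ Polynomial Conjecture\\ over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If all possible totals of two finite dice are equally likely, must both dice
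be fair? The assertion that they must is known as the \textbf{unfair $0$--$1$
polynomial conjecture}. The weights of such dice are always algebraic numbers.
We prove the conjecture whenever the weights of one die are totally real, with
no restriction on the number of faces or on their labels. This includes all
weights in real quadratic or real cyclotomic fields. The same method shows
that a non-reciprocal irreducible factor of a $0$--$1$ polynomial stays
irreducible over every totally real or CM field. We also prove the conjecture,
for arbitrary real weights, when each die uses at most two different weights,
and under a Galois-theoretic condition on the set of totals. The general
conjecture remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Uniform distributions on finite sets often split as sums of independent random
variables. The most familiar example is an ordinary die. With faces labeled
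$0,\ldots,5$, it splits in two ways,
\[
  1+x+\cdots+x^5=(1+x)(1+x^2+x^4)=(1+x+x^2)(1+x^3),
\]
and in both the summands are again uniform. Krasner--Ranulac \cite{KR37}
showed in 1937 that the summands are uniform in every splitting of the uniform
distribution on $\{0,1,\ldots,n\}$.

In this paper, we study the same question for an arbitrary finite set. A
\textbf{Newman polynomial} is a polynomial with constant term $1$ and all
coefficients in $\{0,1\}$. A \textbf{nonnegative factorization} of a Newman
polynomial $R$ is an identity $R=PQ$ in which $P$ and $Q$ are monic and have
nonnegative real coefficients. It is \textbf{fair} if $P$ and $Q$ are Newman
polynomials, and \textbf{unfair} otherwise. Ghidelli \cite{Ghi22} traces the
following problem to Letac, around 1969.

\begin{conjecture}[Unfair $0$--$1$ polynomial conjecture]\label{conj:unfair}
Every nonnegative factorization of a Newman polynomial is fair.
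\end{conjecture}

The coefficients of $P$ and $Q$ are algebraic integers in $[0,1]$, so the
conjecture is immediate when they are rational. This argument already fails in
a real quadratic field, whose algebraic integers are dense in $[0,1]$. Our main
result covers all \textbf{totally real} numbers, meaning algebraic numbers all
of whose conjugates are real. Below, $P^*$ denotes the polynomial obtained by
reversing the coefficients of $P$. See Section~\ref{sec:prob} for the proof.

\begin{theorem}\label{thm:main}
Let $R=PQ$ be a nonnegative factorization of a Newman polynomial. Let $\cX$ and
$\cY$ be independent random variables with probability generating functions
$P(x)/P(1)$ and $Q(x)/Q(1)$. The following are equivalent.
\begin{enumerate}[(i)]
\item (Fair form.) The factorization is fair.
\item (Totally real form.) Every coefficient of $P$ is totally real.
\item (Kronecker form.) We have $P/P^*\in K(x)$ for some totally real or CM
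number field $K$.
\item (Difference form.) The variable $\cX-\cY$ is uniform on its support.
\item (Diagonal form.) We have $\bP(\cX=\cY)\le 1/R(1)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $P$ be any monic polynomial with nonnegative coefficients in
$\bQ(\sqrt2,\sqrt3,\sqrt5,\ldots)$ or in $\bQ(\cos(2\pi/n))$, and suppose
some coefficient differs from $0$ and $1$. By (ii), $P$ occurs in no
nonnegative factorization of a Newman polynomial, however large the degree of
the other factor. By (iii), the same holds if $P$ is instead the product of a
rational polynomial and a palindromic real polynomial. Nonnegativity is needed
here, since with $\tau=(1+\sqrt5)/2$ we have
\[
  1+x+x^2+x^3+x^4=(1+\tau x+x^2)(1-\tau^{-1}x+x^2).
\]
\end{example}

The cases of Conjecture~\ref{conj:unfair} treated in earlier work restrict the
degree or the support of $R$ or of one factor. They include the following.
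\begin{enumerate}
\item Palindromic $R$, by the argument of \cite{KR37}, and $R$ of degree at
most $32$, by computation. See \cite[\S1]{Ghi22} for both.
\item The factors $1+ax^2+x^5$, by Ghidelli \cite{Ghi22}.
\item Many further factors of small degree, by computations of Hare
\cite{Har}.
\item The factors $1+ax^2+x^k$ with $k\ge341$ odd, by Dvorsky \cite{Dvo26}.
\end{enumerate}
See also Hasanbegovi\'c \cite{Has26} for structural results, and \cite{NPP26}
for a proof of Hare's conjecture on approximately unfair factorizations.
Theorem~\ref{thm:main} allows all degrees and supports, and restricts the field
of coefficients instead.

The proof passes through a statement that does not involve positivity of the
factors. Call a polynomial \textbf{non-reciprocal} if its set of roots is not
closed under $\alpha\mapsto1/\alpha$. See Section~\ref{sec:algebraic} for the
proof of the next result.

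\begin{theorem}\label{thm:irreducible}
Let $F\in\bZ[x]$ be a monic non-reciprocal polynomial which is irreducible over
$\bQ$ and divides a Newman polynomial. Then $F$ is irreducible over every
totally real or CM number field. In particular, it is irreducible over every
cyclotomic field.
\end{theorem}

Which algebraic numbers are roots of Newman polynomials has been studied
through the location of their conjugates \cite{OP93} and by computer search
\cite{DJS18,HM14}. Theorem~\ref{thm:irreducible} gives an obstruction of a
different kind; see Example~\ref{ex:nomultiple}.

We also obtain cases of Conjecture~\ref{conj:unfair} with no hypothesis on the
factors. The following is proved in Section~\ref{sec:galois}.

\begin{theorem}\label{thm:galois}
Let $R$ be a Newman polynomial, and let $F_1,\ldots,F_t$ be its distinct monic
non-cyclotomic irreducible factors over $\bQ$. Suppose each $F_i$ has prime
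degree or a doubly transitive Galois group, and no two $F_i$ have both the same
degree and the same splitting field. Then every nonnegative factorization of
$R$ is fair.
\end{theorem}

\begin{example}
The case $t=0$ contains the theorem of Krasner--Ranulac. For $t=1$, one may
take $(1+x+x^3)(1+x^4+\cdots+x^{4m})$. This Newman polynomial is not
palindromic, and its number of monic real factors grows exponentially with $m$.
\end{example}

\begin{remark}
Replacing $PQ$ by $PQ^*$ and comparing sums of squares of coefficients is a
device of Ljunggren \cite{Lju60}. It is known that $PQ^*$ is a Newman
polynomial whenever $PQ$ is one and $P,Q$ are monic with \emph{integer}
coefficients; see Filaseta \cite{Fil99} and Kogler \cite[Lem.~3.1]{Kog26}.
Schinzel developed Ljunggren's method over totally real and CM fields in his
work on lacunary polynomials \cite[Ch.~6]{Sch00}. We extend the statement about
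Newman polynomials to these fields. We then use the fact that in an unfair
factorization, $PQ^*$ always has a coefficient greater than $1$.

We do not prove Conjecture~\ref{conj:unfair} in full. When some coefficient of
$P$ has a non-real conjugate, we have only the partial results stated above.
\end{remark}

In Section~\ref{sec:background}, we fix notation and recall standard facts.
Sections~\ref{sec:algebraic}, \ref{sec:prob}, and \ref{sec:galois} contain the
algebraic, probabilistic, and Galois-theoretic arguments. In
Section~\ref{sec:open}, we describe the remaining case and state some open
problems.

\section{Background}\label{sec:background}

\subsection{Reciprocal polynomials}

Let $f\in\bC[x]$ have degree $d$ and $f(0)\ne0$. Write $\overline f$ for the
polynomial with complex conjugate coefficients. The \textbf{reciprocal} of $f$
is
\[
  f^*(x)=x^d\,\overline f(1/x).
\]
We have $(fg)^*=f^*g^*$, and $|f^*(z)|=|f(z)|$ whenever $|z|=1$. If
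$F\in\bQ[x]$ is irreducible and non-reciprocal, then $F$ and $F^*$ are coprime,
since they are irreducible with different sets of roots.

The roots of a Newman polynomial are algebraic integers. Hence so are the
coefficients of each of its monic factors in $\bC[x]$, and of their
reciprocals.

\subsection{Kroneckerian fields}

We use the terminology of \cite{Sch00}.

\begin{definition}
A number field $K\subset\bC$ is \textbf{Kroneckerian} if it is stable under
complex conjugation and
\begin{equation}\label{eq:commute}
  \sigma(\overline z)=\overline{\sigma(z)}
\end{equation}
for every $z\in K$ and every embedding $\sigma\colon K\to\bC$.
\end{definition}

These are exactly the totally real fields and the \textbf{CM fields}, which are
the totally imaginary quadratic extensions of totally real fields. All
quadratic and all cyclotomic fields are Kroneckerian. By \eqref{eq:commute}, a
real element of a Kroneckerian field is totally real. Finitely many totally
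real numbers generate a totally real field.

\begin{theorem}[Kronecker \cite{Kro57}]\label{thm:kronecker}
An algebraic integer all of whose conjugates have modulus $1$ is a root of
unity.
\end{theorem}

\subsection{Probability generating functions}\label{sub:pgf}

Let $\cX$ and $\cY$ be independent random variables taking finitely many
integer values, and suppose $\cX+\cY$ is uniform on a set of size $N$. After
translating, we may assume both have minimum value $0$. Then
\[
  \bE[x^{\cX}]\,\bE[x^{\cY}]=R(x)/N
\]
for a Newman polynomial $R$ with $R(1)=N$. Dividing each of the three
polynomials by its leading coefficient gives a nonnegative factorization
$R=PQ$. It is fair exactly when $\cX$ and $\cY$ are uniform on their supports.

The same reduction applies to variables with finitely many values in any
torsion-free abelian group. The values generate a copy of $\bZ^k$. For a large
integer $B$, the homomorphism $(n_1,\ldots,n_k)\mapsto\sum_i n_iB^i$ is
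injective on the supports of $\cX$, $\cY$, and $\cX+\cY$.

\section{Algebraic considerations}\label{sec:algebraic}

\subsection{Polynomials with the modulus of a Newman polynomial}

A rational integer $z$ satisfies $|z|^2\ge|z|$. For algebraic integers this
inequality survives after summing over conjugates.

\begin{lemma}\label{lem:trace}
Let $z$ be an algebraic integer in a number field $K$. Then
\[
  \sum_{\sigma\colon K\to\bC}\bigl(|\sigma(z)|^2-|\sigma(z)|\bigr)\ge0,
\]
with equality only if $z$ is $0$ or a root of unity.
\end{lemma}

\begin{proof}
Assume $z\ne0$. For real $s>0$ we have $s^2-s\ge s-1\ge\log s$, and the first
inequality is strict unless $s=1$. Hence the sum is at least
\[
  \sum_\sigma\log|\sigma(z)|=\log|N_{K/\bQ}(z)|,
\]
which is nonnegative because the norm is a nonzero rational integer. If the sum
vanishes, then $|\sigma(z)|=1$ for all $\sigma$, and
Theorem~\ref{thm:kronecker} applies.
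\end{proof}

\begin{proposition}\label{prop:modulus}
Let $R$ be a Newman polynomial and let $K$ be a Kroneckerian field. Suppose
$T\in K[x]$ has algebraic integer coefficients, $T(0)\ne0$, and
$|T(z)|=|R(z)|$ whenever $|z|=1$. Then $T=\omega S$, where $\omega$ is a root
of unity and $S$ is a Newman polynomial.
\end{proposition}

\begin{proof}
Write $T=\sum_n t_nx^n$ and $N=R(1)$. The Laurent polynomials
$T(x)\overline T(1/x)$ and $R(x)R(1/x)$ agree on the unit circle, so they are
equal. Let $\sigma\colon K\to\bC$ be an embedding, and set
$T^\sigma=\sum_n\sigma(t_n)x^n$. Applying $\sigma$ to the coefficients and using
\eqref{eq:commute} gives
\begin{equation}\label{eq:conjugate}
  T^\sigma(x)\,\overline{T^\sigma}(1/x)=R(x)R(1/x).
\end{equation}
Since $R$ has $N$ nonzero coefficients, all equal to $1$, comparing constant
terms in \eqref{eq:conjugate} yields
\begin{equation}\label{eq:l2}
  \sum_n|\sigma(t_n)|^2=N.
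\end{equation}
Setting $x=1$ in \eqref{eq:conjugate} yields $|T^\sigma(1)|=N$, so
\begin{equation}\label{eq:l1}
  \sum_n|\sigma(t_n)|\ge\Bigl|\sum_n\sigma(t_n)\Bigr|=N.
\end{equation}
Subtracting \eqref{eq:l1} from \eqref{eq:l2} and summing over $\sigma$, we find
\[
  \sum_n\sum_\sigma\bigl(|\sigma(t_n)|^2-|\sigma(t_n)|\bigr)\le0.
\]
By Lemma~\ref{lem:trace}, each inner sum is nonnegative. So all of them vanish,
and every nonzero $t_n$ is a root of unity.

Now take $\sigma$ to be the inclusion $K\subset\bC$. By \eqref{eq:l2}, exactly
$N$ of the $t_n$ are nonzero. Their sum has modulus $N$, so they are all equal.
Their common value is $\omega=t_0$, and $T/\omega$ is a Newman polynomial.
\end{proof}

\subsection{Irreducibility over Kroneckerian fields}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Suppose $F$ divides the Newman polynomial $R$. Let $K$ be Kroneckerian, and let
$U\in K[x]$ be a monic divisor of $F$. The polynomial $T=(R/U)\,U^*$ satisfies
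the hypotheses of Proposition~\ref{prop:modulus}. Thus $T=\omega S$, and
\begin{equation}\label{eq:ratio}
  \frac{\omega^{-1}U^*}{U}=\frac SR\in\bQ(x).
\end{equation}
Since $U\mid F$ and $U^*\mid F^*$, the polynomials $U$ and $U^*$ are coprime.
Hence $U$ is the monic denominator of $S/R$ in lowest terms, that is,
$U=R/\gcd(R,S)$. Monic greatest common divisors do not change under field
extension, so $U\in\bQ[x]$. Therefore $U=1$ or $U=F$.
\end{proof}

\begin{corollary}\label{cor:subfield}
Let $\alpha$ be a root of a Newman polynomial whose minimal polynomial is
non-reciprocal. Then $\bQ$ is the only Kroneckerian subfield of $\bQ(\alpha)$.
In particular, $\bQ(\alpha)$ has no quadratic subfield. If $\alpha$ has degree
$4$, then the Galois group of its minimal polynomial is $A_4$ or $S_4$.
\end{corollary}

\begin{proof}
If $K\subset\bQ(\alpha)$ is Kroneckerian, then
$[\bQ(\alpha):K]=[\bQ(\alpha):\bQ]$ by Theorem~\ref{thm:irreducible}, so
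$K=\bQ$. The transitive subgroups of $S_4$ other than $A_4$ and $S_4$ are
imprimitive, and would give a quadratic subfield.
\end{proof}

\begin{example}\label{ex:nomultiple}
For $k\ge2$, let $H_k=(x^k+x)^2+1$. This polynomial has no real roots, and the
moduli of its roots tend to $1$ as $k\to\infty$. Nevertheless, no $H_k$ divides
a Newman polynomial.

To see this, write $H_k=U\overline U$ with $U=x^k+x+i$. The derivation of
\eqref{eq:ratio} applies to any monic divisor of $R$ over $\bQ(i)$. Multiplying
\eqref{eq:ratio} by $H_k$, we would find that
\[
  U^*\,\overline U=(1+x^{k-1}-ix^k)(x^k+x-i)
\]
is a constant multiple of a rational polynomial. Its constant term is $-i$. Its
linear coefficient is $1$ for $k\ge3$ and $1-i$ for $k=2$. The ratio of these
coefficients is not real, a contradiction.
\end{example}

\section{Probabilistic considerations}\label{sec:prob}

Throughout this section, $R=PQ$ is a nonnegative factorization of a Newman
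polynomial. We write $N=R(1)$ and
\[
  P=\sum_{j=0}^d p_jx^j,\qquad Q=\sum_{j=0}^e q_jx^j,\qquad
  R=\sum_{j=0}^{d+e}r_jx^j,
\]
where $p_d=q_e=1$. Coefficients outside these ranges are $0$.

\subsection{The first unfair coefficient}

The induction in the next lemma is the one used in the classical palindromic
case \cite{KR37}.

\begin{lemma}\label{lem:first}
All $p_j$ and $q_j$ lie in $[0,1]$, and $p_0=q_0=1$. If the factorization is
unfair, then there is some $j\ge1$ with $0<p_j<1$ and $q_j=1-p_j$.
\end{lemma}

\begin{proof}
By nonnegativity, $p_j=p_jq_e\le r_{j+e}\le1$, and likewise $q_j\le1$. Since
$p_0q_0=1$, it follows that $p_0=q_0=1$.

If the factorization is unfair, let $j\ge1$ be minimal such that $p_j$ or $q_j$
is not an integer. Then
\[
  p_j+q_j=r_j-\sum_{0<i<j}p_iq_{j-i}\in\bZ.
\]
So neither $p_j$ nor $q_j$ is an integer. Both lie in $(0,1)$, and their sum
must be $1$.
\end{proof}

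\subsection{Equivalent characterizations of fairness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). For (ii) $\Rightarrow$ (iii), take $K$ to be the
field generated by the coefficients of $P$.

For (iii) $\Rightarrow$ (iv), set $T=PQ^*$. Since
\[
  T=R^*\cdot\frac{P}{P^*}\in K(x),
\]
the polynomial $T$ lies in $K[x]$. Its coefficients are algebraic integers, and
$|T|=|R|$ on the unit circle. Also $T(0)=p_0q_e=1$ by Lemma~\ref{lem:first}.
Proposition~\ref{prop:modulus} now shows that $T$ is a Newman polynomial. But
$T/N$ is the probability generating function of $\cX+e-\cY$, so $\cX-\cY$ is
uniform on its support.

For (iv) $\Rightarrow$ (v), the smallest value of $\cX-\cY$ has probability
$p_0q_e/N=1/N$. By uniformity, no value has larger probability, so
$\bP(\cX-\cY=0)\le1/N$.

Finally, suppose (i) fails, and take $j$ as in Lemma~\ref{lem:first}. Then
\[
  \bP(\cX=\cY)=\frac1N\sum_{i\ge0}p_iq_i\ge\frac{1+p_j(1-p_j)}{N}>\frac1N,
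\]
so (v) fails. Hence (v) implies (i).
\end{proof}

\begin{corollary}\label{cor:dice}
Let $\cX$ and $\cY$ be independent random variables with finitely many values
in a torsion-free abelian group, and suppose $\cX+\cY$ is uniform on its
support. If every probability $\bP(\cX=a)$ is totally real, then $\cX$ and
$\cY$ are uniform on their supports.
\end{corollary}

\begin{proof}
In the reduction of Section~\ref{sub:pgf}, the coefficients of $P$ are ratios
of the numbers $\bP(\cX=a)$. They are totally real, so Theorem~\ref{thm:main}
applies.
\end{proof}

\subsection{Dice with few weights}

Sometimes the equation $R=PQ$ itself forces the coefficients to be totally
real.

\begin{corollary}\label{cor:span}
If the coefficients of $P$ and $Q$ together span a $\bQ$-vector space of
dimension at most $2$, then the factorization is fair.
\end{corollary}

\begin{proof}
Suppose not, and let $a=p_j$ be as in Lemma~\ref{lem:first}. As an algebraic
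integer in $(0,1)$, the number $a$ is irrational. So the span is $\bQ+\bQ a$,
and we may write
\[
  P=P_0+aP_1,\qquad Q=Q_0+aQ_1
\]
with $P_0,P_1,Q_0,Q_1\in\bQ[x]$. Since $p_j=a$ and $q_j=1-a$, both $P_1$ and
$Q_1$ are nonzero. In the identity
\[
  a^2P_1Q_1+a(P_0Q_1+P_1Q_0)+(P_0Q_0-R)=0,
\]
consider a power of $x$ that occurs in $P_1Q_1$. Its coefficient gives a
quadratic equation for $a$ over $\bQ$. Thus $\bQ(a)$ is a real quadratic field,
and Theorem~\ref{thm:main} shows the factorization is fair, a contradiction.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\cX$ and $\cY$ be independent random variables with finitely many values
in a torsion-free abelian group, and suppose $\cX+\cY$ is uniform on its
support. If each of $\cX$ and $\cY$ takes its values with at most two different
positive probabilities, then both are uniform on their supports.
\end{corollary}

\begin{proof}
Each of $P$ and $Q$ has at most one coefficient value other than $0$ and $1$.
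If the factorization were unfair, these values would be $a$ and $1-a$ by
Lemma~\ref{lem:first}, contrary to Corollary~\ref{cor:span}.
\end{proof}

\section{Galois-theoretic considerations}\label{sec:galois}

The equation $P(0)=1$ is a multiplicative relation among some of the roots of
$R$. Such relations are commonly studied through the permutation representation
of the Galois group; see for instance \cite{Dix97}. We use this technique to
reduce Theorem~\ref{thm:galois} to Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Let $L\subset\bC$ be the splitting field of $R$, and let $G$ be its Galois
group over $\bQ$. Let $\Omega_i$ be the set of roots of $F_i$. We have
$F_i(0)=\pm1$, so $\deg F_i\ge2$ because $x\pm1$ is cyclotomic. Decompose the
permutation representation of $G$ on $\Omega_i$ as
\[
  \bQ^{\Omega_i}=\bQ\mathbf 1_i\oplus V_i,
\]
where $\mathbf 1_i$ is the constant function and $V_i$ consists of the
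functions with sum $0$.

Each $V_i$ is irreducible over $\bQ$. For a doubly transitive action this is
standard. If $\deg F_i$ is a prime $\ell$, then some element of $G$ acts on
$\Omega_i$ as an $\ell$-cycle. Its characteristic polynomial on $V_i$ is
$1+x+\cdots+x^{\ell-1}$, which is irreducible.

The $V_i$ are also pairwise non-isomorphic. Indeed, $\dim V_i=\deg F_i-1$, and
the fixed field of the kernel of the action on $V_i$ is the splitting field of
$F_i$. Hence every subrepresentation of $V=\bigoplus_iV_i$ is a sum of some of
the $V_i$.

Regard $L^\times\otimes_\bZ\bQ$ as a $\bQ$-vector space, written additively.
Here $\alpha\otimes1=0$ exactly when $\alpha$ is a root of unity. Consider the
$G$-equivariant linear map
\[
  \pi\colon\bigoplus_{i=1}^t\bQ^{\Omega_i}\to L^\times\otimes_\bZ\bQ,
  \qquad \pi(v)=\sum_\alpha\alpha\otimes v(\alpha).
\]
Since $F_i(0)=\pm1$, we have $\pi(\mathbf 1_i)=0$. Since the roots of $F_i$ are
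not roots of unity, $\pi$ is nonzero on $\bQ^{\Omega_i}$, and hence on $V_i$.
So $\pi$ is injective on $V$, and its kernel is spanned by
$\mathbf 1_1,\ldots,\mathbf 1_t$.

Now let $R=PQ$ be a nonnegative factorization. For
$\alpha\in\bigcup_i\Omega_i$, let $m(\alpha)$ be the multiplicity of $\alpha$
as a root of $P$. All other roots of $P$ are roots of unity. By
Lemma~\ref{lem:first}, the product of all roots of $P$ is $\pm1$, so
$\pi(m)=0$. Therefore $m$ takes a constant value $m_i$ on each $\Omega_i$, and
\[
  P=W\prod_{i=1}^tF_i^{m_i}
\]
for a monic polynomial $W$ whose roots are roots of unity. The coefficients of
$P$ are thus real elements of a cyclotomic field. They are totally real, and
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:subfield}, a non-reciprocal irreducible quartic factor of
a Newman polynomial has a doubly transitive Galois group. So the first
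hypothesis of Theorem~\ref{thm:galois} holds automatically for each
non-reciprocal $F_i$ of degree at most $5$.
\end{remark}

\section{The remaining case and related open problems}\label{sec:open}

Suppose $R=PQ$ is an unfair factorization. By Theorem~\ref{thm:main}, the
coefficients of $P$ generate a number field with both real and non-real
embeddings. This field has degree at least $3$ and is not Galois over $\bQ$.

Our argument stops there because \eqref{eq:conjugate} depends on
\eqref{eq:commute}. Proposition~\ref{prop:modulus} is in fact false over
general number fields.

\begin{example}
Let $\alpha\in(-1,0)$ be the real root of $R=1+x+x^3$, and set
\[
  T=\frac{R}{x-\alpha}\,(1-\alpha x).
\]
The coefficients of $T$ are algebraic integers in the cubic field
$\bQ(\alpha)$, and $|T|=|R|$ on the unit circle. However, $T(0)=-1/\alpha$ is
not a root of unity.
\end{example}

The polynomial $PQ^*$ has constant and leading coefficient $1$, unlike the
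polynomial in this example. By Theorem~\ref{thm:main}, a positive answer to the
following question would prove Conjecture~\ref{conj:unfair}.

\begin{problem}
Let $T$ be a monic polynomial with nonnegative real coefficients and $T(0)=1$.
Suppose $T$ has the same modulus on the unit circle as some Newman polynomial.
Must $T$ be a Newman polynomial?
\end{problem}

\begin{problem}
Prove Conjecture~\ref{conj:unfair} when the coefficients of $P$ lie in a cubic
field with exactly one real embedding.
\end{problem}

\begin{problem}
Which number fields are generated by a root of a Newman polynomial with
non-reciprocal minimal polynomial? Corollary~\ref{cor:subfield} gives a
necessary condition.
\end{problem}

\end{document}
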